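\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amsfonts,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\providecommand{\cD}{\mathcal{D}}
\providecommand{\cE}{\mathcal{E}}
\providecommand{\cF}{\mathcal{F}}
\providecommand{\cG}{\mathcal{G}}
\providecommand{\shift}{\mathbb{S}}

\title{A Short Proof of the Weighted Ahlswede--Khachatrian Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The weighted Ahlswede--Khachatrian theorem, proved in its complete form by Filmus, determines the largest $\mu_p$-measure of a $t$-intersecting family on $n$ points for all $n,t,p$, together with the optimal families. Filmus's proof combines generating sets, pushing-pulling, and a third technique for $p>1/2$.

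We give a short self-contained proof of the whole theorem, including the cases of equality. Up to a critical value of $p$, an averaging argument removes one point of the ground set. At the critical value, induction then shows that the widest Frankl family is optimal, and a term-by-term comparison shows that it stays optimal for every larger $p$.
\end{abstract}

\section{Introduction} \label{sec:introduction}

\subsection{Background} \label{sec:background}

A family of sets is $t$-intersecting if every two of its members share at least $t$ points. Erd\H{o}s, Ko and Rado~\cite{EKR} found the largest such families of $k$-subsets of an $n$-set when $t=1$, and when $n$ is large. The exact range in which it is best to fix $t$ points was determined by Frankl~\cite{Frankl78} and Wilson~\cite{Wilson}. Frankl conjectured that for all parameters, one can do no better than take the $k$-sets in one of the families
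\[
 \cF_{t,r} = \{ A : |A \cap [t+2r]| \geq t+r \}.
\]
Ahlswede and Khachatrian proved this twice, first using \emph{generating sets}~\cite{AK2} and then using \emph{pushing-pulling}~\cite{AK3}.

In the weighted problem, sets of all sizes are allowed, and a set $A$ has weight $\mu_p(A) = p^{|A|}(1-p)^{n-|A|}$. The case $p=1/2$ is Katona's theorem~\cite{Katona}. For $p<1/2$, the supremum over all $n$ can be deduced from the uniform theorem by the limiting arguments of Ahlswede and Khachatrian~\cite{AK5} and of Dinur and Safra~\cite{DinurSafra}. Bey and Engel~\cite{BeyEngel} developed both Ahlswede--Khachatrian methods for general weights depending on the size of the set.

Filmus~\cite{Filmus16,Filmus17} gave the answer for every $n,t,p$, and described the optimal families. For $p \leq 1/2$ his proof uses both methods: generating sets bound the number of points on which an optimal family depends, and pushing-pulling shows that the family is symmetric in those points. (The same two stages appear in the recent work of Gu and Wu~\cite{GuWu} on sets of bounded size.) For $p>1/2$ he uses a separate argument, based on the $(s,s+1)$-shifts of~\cite{AK4} and on the Erd\H{o}s--Ko--Rado theorem with its equality case.

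\subsection{Our results} \label{sec:results}

We reprove Filmus's theorem~\cite[Theorem~2.2]{Filmus16} in full. The proof uses no pushing-pulling, no $(s,s+1)$-shifts, and no earlier intersection theorem. All of these are replaced by one observation. The widest Frankl family that fits on $n$ points contains every set above a certain size and no set below that size. Hence if it is optimal for one value of $p$, it is optimal for all larger values. The value of $p$ to start from is supplied by induction on $n$.

Several ingredients come from earlier work. Shifting is due to Erd\H{o}s, Ko and Rado~\cite{EKR}. Lemma~\ref{lem:frankl} is a standard calculation, and Lemma~\ref{lem:unshift}, which undoes a shift, follows~\cite{AK2} and~\cite[Section~2.3]{Filmus16}. Lemma~\ref{lem:removal} is the exchange argument of the generating set method~\cite{AK2}, \cite[Section~2.4]{Filmus16}, condensed into a single average. Lemma~\ref{lem:comparison} is an instance of the familiar monotone likelihood ratio argument. Its closest precedent here is the Comparison Lemma of Ahlswede and Khachatrian~\cite{AK3}, by which they deduce Katona's theorem from the complete intersection theorem. What is new, as far as we know, is the use of such a comparison \emph{inside} the induction, where it makes symmetrization unnecessary, and the resulting treatment of equality.

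The theorems of~\cite{Filmus16} on infinitely many points and on the Hamming scheme take the weighted theorem as an input. We do not revisit those deductions.

\paragraph{Organization of the paper} Section~\ref{sec:weighted} states the theorem, and Section~\ref{sec:overview} outlines the proof. Sections~\ref{sec:frankl}--\ref{sec:comparison} contain the lemmas. The bound is proved in Section~\ref{sec:bound}, and the optimal families are identified in Section~\ref{sec:optimal}.

\paragraph{Notation} We write $[n]=\{1,\ldots,n\}$. The subsets of $S$ of size exactly $k$ and at least $k$ form the collections $\binom{S}{k}$ and $\binom{S}{\geq k}$. When $i \notin A$, we abbreviate $A \cup \{i\}$ to $A+i$.

\section{Weighted Ahlswede--Khachatrian theorem} \label{sec:weighted}

\begin{definition} \label{def:basic}
 Let $n \geq t \geq 1$ and $p \in (0,1)$. A \emph{family on $n$ points} is a set $\cF$ of subsets of $[n]$, and its measure is $\mu_p(\cF) = \sum_{A \in \cF} p^{|A|}(1-p)^{n-|A|}$. It is \emph{$t$-intersecting} if $|A \cap B| \geq t$ for all $A,B \in \cF$, including $A=B$. We write $w(n,t,p)$ for the largest measure of such a family, and call a $t$-intersecting family attaining it \emph{optimal} (at $p$).
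\end{definition}

An optimal family is \emph{monotone}, that is, closed under taking supersets, since adding a superset of a member preserves the intersection condition. A family $\cG$ on $n-1$ points has an \emph{extension} $\cG \cup \{A+n : A \in \cG\}$ on $n$ points with the same measure, and so $w(n-1,t,p) \leq w(n,t,p)$ for $n>t$.

\begin{definition} \label{def:frankl}
 Let $r^\ast = \lfloor (n-t)/2 \rfloor$. For $0 \leq r \leq r^\ast$, the \emph{Frankl family} $\cF_{t,r}$ consists of all $A \subseteq [n]$ with $|A \cap [t+2r]| \geq t+r$. A family is \emph{equivalent} to $\cF_{t,r}$ if it is obtained from it by permuting the points. The \emph{breakpoints} are
\[
 p_0 = 0, \qquad p_r = \frac{r}{t+2r-1} \quad (r \geq 1).
\]
\end{definition}

The family $\cF_{t,r}$ is $t$-intersecting, and its measure does not depend on $n$. If $t \geq 2$ then $p_0<p_1<\cdots<1/2$, and if $t=1$ then $p_r=1/2$ for all $r \geq 1$.

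\begin{theorem} \label{thm:main}
 Let $n \geq t \geq 1$ and $p \in (0,1)$.
\begin{enumerate}[(a)]
 \item $w(n,t,p) = \max_{0 \leq r \leq r^\ast} \mu_p(\cF_{t,r})$.
 \item If $t \geq 2$ or $p<1/2$, then every optimal family is equivalent to a Frankl family.
 \item Let $t=1$ and $p>1/2$. For odd $n$, the only optimal family is $\cF_{1,r^\ast}$. For even $n$, every optimal family has the form $\cG \cup \binom{[n]}{\geq n/2+1}$, where $\cG \subseteq \binom{[n]}{n/2}$ and $|\cG| = \binom{n-1}{n/2}$.
\end{enumerate}
\end{theorem}

Part~(a) and Lemma~\ref{lem:frankl} below tell us which Frankl families are optimal.

\begin{corollary} \label{cor:which}
 For $0 \leq r \leq r^\ast$, the family $\cF_{t,r}$ is optimal at $p$ if and only if $p \geq p_r$ and either $r=r^\ast$ or $p \leq p_{r+1}$.
\end{corollary}

\subsection{Proof overview} \label{sec:overview}

Fix $t$. For $n>t$, define the \emph{critical value}
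\[
 \theta =
 \begin{cases}
  p_{r^\ast} & \text{if } n = t+2r^\ast, \\
  1/2 & \text{if } n = t+2r^\ast+1.
 \end{cases}
\]
In both cases $\theta>0$ and $p_{r^\ast} \leq \theta \leq 1/2$.

When $p \leq \theta$, the last point can be removed without loss of measure, and the bound follows by induction. This includes $p=\theta$, where no Frankl family beats $\cF_{t,r^\ast}$. So $\cF_{t,r^\ast}$ is optimal at $\theta$, and the comparison lemma shows that it is optimal for all $p>\theta$.

The same two steps identify the optimal families. The only case needing a further argument is $n=t+2r^\ast$ and $p=p_{r^\ast}$, where two Frankl families are tied.

\subsection{Frankl families} \label{sec:frankl}

\begin{lemma} \label{lem:frankl}
 For $r \geq 1$, the difference $\mu_p(\cF_{t,r}) - \mu_p(\cF_{t,r-1})$ is a positive multiple of $p-p_r$.
\end{lemma}
\begin{proof}
 Let $m=t+2r-1$ and draw $X$ according to $\mu_p$. The two families agree on $X$ unless $|X \cap [m]| = t+r-1$. Conditioned on this event, $X \in \cF_{t,r}$ iff $m+1 \in X$, which has probability $p$, and $X \in \cF_{t,r-1}$ iff $m \notin X$, which has probability $r/m = p_r$.
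\end{proof}

\subsection{Shifting} \label{sec:shifting}

We only need to shift away from the last point.

\begin{definition} \label{def:shift}
 Let $\cF$ be a family on $n$ points and let $i<n$. For each $A \subseteq [n-1] \setminus \{i\}$ with $A+n \in \cF$ and $A+i \notin \cF$, replace $A+n$ by $A+i$. The resulting family is $\shift_i(\cF)$. We call $\cF$ \emph{stable} if $\shift_i(\cF)=\cF$ for all $i<n$.
\end{definition}

\begin{lemma} \label{lem:shift}
 Shifts preserve measure and the property of being $t$-intersecting. Every family can be made stable by finitely many shifts.
\end{lemma}
\begin{proof}
 The measure is clearly unchanged, and so is the size of the intersection of two moved sets. Consider a moved set $A+i$ and an unmoved set $B$. If $n \notin B$ or $i \in B$, then $|(A+i) \cap B| \geq |(A+n) \cap B| \geq t$. Otherwise $B=B'+n$ with $B'+i \in \cF$, and $|(A+i) \cap B| = |(A+n) \cap (B'+i)| \geq t$. Finally, a shift that changes the family reduces the number of members containing $n$.
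\end{proof}

The next lemma is used only for part~(b) of the theorem.

\begin{lemma} \label{lem:unshift}
 Let $\cF$ be monotone and $t$-intersecting, and suppose that $t \geq 2$ or $r=0$. If $\shift_i(\cF)$ is equivalent to $\cF_{t,r}$, then so is $\cF$.
\end{lemma}
\begin{proof}
 Write $\shift_i(\cF) = \{A : |A \cap S| \geq t+r\}$, where $|S|=t+2r$. We may assume that some set was moved, which forces $i \in S$ and $n \notin S$. Let $T = S \setminus \{i\}$. For each $A \in \binom{T}{t+r-1}$, the shifted family contains $A+i$ but not $A+n$. Hence there is exactly one $x(A) \in \{i,n\}$ with $A+x(A) \in \cF$. Since $\cF$ is $t$-intersecting, $|A \cap B| = t-1$ implies $x(A)=x(B)$.

 We claim that $x$ is constant. If $r=0$, its domain is a single set. If $t \geq 2$, it suffices to compare sets $A,A'$ with $|A \cap A'| = t+r-2$. Let $B$ consist of the $r+1$ points of $T \setminus (A \cap A')$ and any $t-2$ points of $A \cap A'$. Then $|A \cap B| = |A' \cap B| = t-1$, so $x(A)=x(B)=x(A')$.

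 Subsets of $T$ are unaffected by the shift, so $\cF$ contains every $(t+r)$-subset of $T+x$. By monotonicity it contains $\{A : |A \cap (T+x)| \geq t+r\}$. The two families have the same cardinality, and so they are equal.
\end{proof}

\subsection{Removing a point} \label{sec:removal}

\begin{definition} \label{def:removal}
 Let $\cF$ be a monotone family on $n>t$ points. Define the following families on $n-1$ points:
\[
 \cE = \{A \subseteq [n-1] : A \in \cF\}, \qquad
 \cD = \{A \subseteq [n-1] : A \notin \cF,\ A+n \in \cF\}.
\]
 Let $h=(n+t-2)/2$, and split $\cD$ into $\cD_-,\cD_0,\cD_+$ according to whether $|A|<h$, $|A|=h$ or $|A|>h$. For $i \in [n-1]$ and either choice of sign, put
\[
 \cG_i^\pm = \cE \cup \cD_\pm \cup \{A \in \cD_0 : i \notin A\}.
\]
\end{definition}

All of these families are measured on $n-1$ points, so that
\begin{equation} \label{eq:split}
 \mu_p(\cF) = \mu_p(\cE) + p\,\mu_p(\cD).
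\end{equation}
Note that $\cD_0$ is empty unless $n=t+2r^\ast$, in which case $h=t+r^\ast-1$.

\begin{lemma} \label{lem:removal}
 If $\cF$ is monotone, stable and $t$-intersecting, then the $2(n-1)$ families $\cG_i^\pm$ are $t$-intersecting, and their average measure is
\begin{equation} \label{eq:average}
 \mu_p(\cF) + \left(\tfrac12-p\right) \mu_p(\cD_- \cup \cD_+) + (\theta-p)\,\mu_p(\cD_0).
\end{equation}
 Consequently, $w(n,t,p)=w(n-1,t,p)$ whenever $p \leq \theta$.
\end{lemma}
\begin{proof}
 Suppose that $A,B \in \cG_i^\pm$ satisfy $|A \cap B|<t$. Since $A+n,B+n \in \cF$, we have $|A \cap B|=t-1$, and neither $A$ nor $B$ belongs to $\cF$. Thus $A,B \in \cD$. If some $j \in [n-1]$ lay outside $A \cup B$, then stability would give $A+j \in \cF$, a set meeting $B+n$ in only $t-1$ points. Hence $A \cup B=[n-1]$, and so $|A|+|B|=2h$. The two sizes are both at most $h$ or both at least $h$, so $A,B \in \cD_0$. But then neither set contains $i$, contradicting $A \cup B=[n-1]$.

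 A member of $\cD_- \cup \cD_+$ lies in half of the families $\cG_i^\pm$. A member of $\cD_0$ lies in a fraction $(n-1-h)/(n-1) = r^\ast/(t+2r^\ast-1) = \theta$ of them. Together with~\eqref{eq:split}, this gives~\eqref{eq:average}.

 For the last statement, take $\cF$ to be optimal and stable, using Lemma~\ref{lem:shift}. If $p \leq \theta$ then~\eqref{eq:average} is at least $\mu_p(\cF)$, and so $w(n-1,t,p) \geq w(n,t,p)$.
\end{proof}

\subsection{Increasing $p$} \label{sec:comparison}

\begin{lemma} \label{lem:comparison}
 Let $0<q<p<1$, and suppose that $\cF_{t,r^\ast}$ is optimal at $q$. Then every family $\cF$ that is optimal at $p$ has the same number of sets of each size as $\cF_{t,r^\ast}$. In particular, $\cF_{t,r^\ast}$ is optimal at $p$, and $\cF$ is optimal at $q$.
\end{lemma}
\begin{proof}
 Let $k=t+r^\ast$, and let $d_j$ be the number of $j$-sets in $\cF$ minus the number in $\cF_{t,r^\ast}$. Since $n \leq t+2r^\ast+1$, the family $\cF_{t,r^\ast}$ contains all sets of size greater than $k$ and none of size less than $k$. Thus $d_j \geq 0$ for $j<k$ and $d_j \leq 0$ for $j>k$. It follows that every term of
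\[
 \Delta(x) = \frac{\mu_x(\cF)-\mu_x(\cF_{t,r^\ast})}{x^k(1-x)^{n-k}} = \sum_{j=0}^n d_j \left(\frac{x}{1-x}\right)^{j-k}
\]
 is non-increasing on $(0,1)$, and is strictly decreasing if $j \neq k$ and $d_j \neq 0$. The two optimality assumptions now give
\[
 0 \leq \Delta(p) \leq \Delta(q) \leq 0.
\]
 Hence $d_j=0$ for all $j \neq k$, and $d_k=\Delta(p)=0$ as well.
\end{proof}

\subsection{The upper bound} \label{sec:bound}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
 We use induction on $n$, for all $p$ at once. When $n=t$, the only non-empty $t$-intersecting family is $\{[t]\}=\cF_{t,0}$.

 Let $n>t$. If $p \leq \theta$, then $w(n,t,p)=w(n-1,t,p)$ by Lemma~\ref{lem:removal}, and so some Frankl family is optimal by induction. In particular, this holds at $p=\theta$. Since $\theta \geq p_{r^\ast}$, Lemma~\ref{lem:frankl} shows that $\cF_{t,r^\ast}$ is optimal at $\theta$. By Lemma~\ref{lem:comparison}, it is optimal at every $p>\theta$.
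\end{proof}

Corollary~\ref{cor:which} now follows from Lemma~\ref{lem:frankl}, since the breakpoints are non-decreasing.

\subsection{The optimal families} \label{sec:optimal}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
 The family $\cF_{1,r^\ast}$ is optimal at $1/2$ by Corollary~\ref{cor:which}. So by Lemma~\ref{lem:comparison}, an optimal family at $p>1/2$ has as many sets of each size as $\cF_{1,r^\ast}$. The latter is $\binom{[n]}{\geq (n+1)/2}$ for odd $n$, and $\binom{[n-1]}{n/2} \cup \binom{[n]}{\geq n/2+1}$ for even $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
 Let $\cF$ be optimal at $p$. If $p \geq 1/2$ then $t \geq 2$, and we can pick $q \in (p_{r^\ast},1/2)$. Corollary~\ref{cor:which} and Lemma~\ref{lem:comparison} show that $\cF$ is also optimal at $q$. It therefore suffices to treat $p<1/2$. We use induction on $n$, the case $n=t$ being trivial.

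 Let $n>t$. We may assume that $\cF$ is stable. Indeed, Lemma~\ref{lem:shift} leads from $\cF$ to a stable family through families that are optimal, and hence monotone. If the last of these is equivalent to a Frankl family, then so are all the others, by Lemma~\ref{lem:unshift}. (When $t=1$, the only optimal Frankl family is $\cF_{1,0}$, so that lemma does apply.)

 Write $r=r^\ast$ and $k=t+r$, and use the notation of Definition~\ref{def:removal}. There are three cases.

 \smallskip

 \textbf{Case 1: $p>\theta$.} Since $p<1/2$, we have $n=t+2r$, and so $\cF_{t,r}=\binom{[n]}{\geq k}$. This family is optimal at $\theta=p_r$, and Lemma~\ref{lem:comparison} gives $\cF=\cF_{t,r}$.

 \smallskip

 \textbf{Case 2: $\cD=\emptyset$.} Here $\cF$ is the extension of $\cE$, which must be optimal on $n-1$ points. We are done by induction.

 \smallskip

 \textbf{Case 3: $p \leq \theta$ and $\cD \neq \emptyset$.} The last two terms of~\eqref{eq:average} are non-negative, while no $\cG_i^\pm$ has measure larger than $\mu_p(\cF)$. So both terms vanish, and every $\cG_i^\pm$ is optimal on $n-1$ points, with measure $\mu_p(\cF)$. As $p<1/2$, this forces $\cD=\cD_0$ and $p=\theta$. Thus $n=t+2r$ with $r \geq 1$, $p=p_r$, $t \geq 2$, and all members of $\cD$ have size $k-1$. We drop the sign and write
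\[
 \cG_i = \cE \cup \{A \in \cD : i \notin A\}.
\]
 It suffices to show that all members of $\cE$ have size at least $k$. For then $\cF \subseteq \binom{[n]}{\geq k} = \cF_{t,r}$, and optimality gives equality.

 Suppose instead that $C \in \cE$ has $|C|<k$, and choose $i \in C$. Since $p>p_{r-1}$, the induction hypothesis and Corollary~\ref{cor:which} show that $\cG_i$ is equivalent to $\cF_{t,r-1}$. That is, for some $j \in [n-1]$,
\[
 \cG_i = \{B \subseteq [n-1] : |B \cap U| \geq k-1\}, \qquad U = [n-1] \setminus \{j\}.
\]
 From $C \in \cG_i$ and $|C|<k$ we get $C \subseteq U$, and in particular $i \in U$.

 Some $A \in \cD$ contains $j$, since otherwise $\cG_j = \cE \cup \cD$ would have measure larger than $\mu_p(\cF)$, by~\eqref{eq:split}. For this set, $|U \setminus A|=r$ and $|U \cap A| = k-2 \geq t-1 \geq 1$. We can therefore form a set $B$ from $U \setminus A$ and $t-1$ points of $U \cap A$ in such a way that $i \in B$. This is a $(k-1)$-subset of $U$, so $B \in \cG_i$. Since $i \in B$, in fact $B \in \cE \subseteq \cF$. But $B$ meets $A+n \in \cF$ in only $t-1$ points, a contradiction.
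\end{proof}

\end{document}
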